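\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathbb{G}}
\def\e{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Bx}{Box}

\begin{document}

\title[Bi-Lipschitz embedding of Grushin spaces]{Bi-Lipschitz embedding of Grushin spaces into Euclidean spaces of least dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C17; Secondary 30L05, 30L10}
\keywords{Grushin space, snowflake, quasiplane, bi-Lipschitz embedding}

\begin{abstract}
We prove that an $N$-dimensional Grushin space with arbitrary monomial weights admits a bi-Lipschitz embedding into $\R^n$ if and only if $n\geq N$ and $n$ exceeds the Hausdorff dimension of its singular set. For the Baouendi--Grushin spaces the image can be chosen to be a quasiplane. In particular, for $0<\theta<1$, the snowflake $(\R^k,|\cdot|^{\theta})$ embeds into $\R^n$ exactly when $n>k/\theta$.
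\end{abstract}

\maketitle

\section{Introduction}

Write the points of $\R^N=\R^{m_1}\times\dots\times\R^{m_p}$ as $x=(x_1,\dots,x_p)$, and fix real exponents $a_{ij}\geq0$ for $1\leq i<j\leq p$. The associated \emph{Grushin space} $\G$ is $\R^N$ with the Carnot--Carath\'eodory distance $d_{\G}$ of the vector fields
\[ \lambda_j(x)\nabla_{x_j},\qquad \lambda_j(x)=\prod_{i<j}|x_i|^{a_{ij}},\qquad j=1,\dots,p, \]
where $0^0=1$. Equivalently, $d_\G$ is the length distance of the form $\sum_j\lambda_j^{-2}|dx_j|^2$. This form is Riemannian outside the \emph{singular set} $\Sigma=\{\lambda_1\cdots\lambda_p=0\}$. Such distances go back to Franchi and Lanconelli \cite{FL}. The best known examples are the \emph{Baouendi--Grushin spaces} $\G^{m,k}_\alpha$, given by $\nabla_x$ and $|x|^\alpha\nabla_y$ on $\R^m\times\R^k$. The space $\G^{1,1}_\alpha$ is the generalized Grushin plane.

Seo \cite{Seo} showed that $\G^{1,1}_1$ has a bi-Lipschitz embedding into some Euclidean space, and Wu \cite{Wu} embedded it into $\R^3$. Romney and Vellis \cite{RV} then embedded $\G^{1,1}_\alpha$, for every $\alpha\geq0$, onto a quasiplane in $\R^{[\alpha]+2}$, which is the least possible dimension. In higher dimensions, Wu \cite{Wu2} studied parametrizations and embeddings of the spaces with $m_j=1$ and $a_{ij}$ independent of $j$. Romney \cite{Rom} embedded a class of spaces that includes $\G^{m,k}_\alpha$, without optimizing the target dimension.

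In this paper we find the least target dimension for every Grushin space.

\begin{thm}\label{thm:main}
A Grushin space $\G$ admits a bi-Lipschitz embedding into $\R^n$ if and only if $n\geq N$ and $n>\dim_H(\Sigma,d_\G)$.
\end{thm}

The condition can be read off from the exponents. For a nonempty set $I\subset\{1,\dots,p\}$, define $s_j=s_j^I$ recursively, and then $D_I$, by
\begin{equation}\label{eq:weights}
s_j=1+\sum_{i\in I,\ i<j}a_{ij}s_i,\qquad D_I=\sum_{j\notin I}m_js_j.
\end{equation}
The least dimension is $\max\{N,1+[\max_I D_I]\}$, where $[\cdot]$ is the integer part. For example, it is $5$ for the vector fields $\partial_1,\ x_1\partial_2,\ x_1x_2\partial_3$. It is also $5$ for the product of two classical Grushin planes.

For the Baouendi--Grushin spaces we obtain more. A \emph{quasiplane} in $\R^n$ is the image of a linear subspace (possibly $\R^n$ itself) under a quasiconformal homeomorphism of $\R^n$.

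\begin{thm}\label{thm:quasi}
For every $n\geq2$ and $\e>0$ there is $L>1$ with the following property. If $m,k\geq1$ and $\alpha\geq0$ satisfy $m+k\leq n$ and $k(1+\alpha)\leq n-\e$, then $\G^{m,k}_\alpha$ is $L$-bi-Lipschitz homeomorphic to an $(m+k)$-dimensional quasiplane in $\R^n$.
\end{thm}

The main theorem of \cite{RV} is the case $m=k=1$. As observed there, $L$ cannot stay bounded as $\e\to0$; we do not determine its optimal growth. Quasiplanes cannot be required in Theorem \ref{thm:main}. For instance, the singular set of $\R\times\G^{1,1}_1$ is porous, and its Hausdorff dimension $3$ cannot be lowered by a quasisymmetric map \cite{Tyson}. Hence this space is not quasisymmetric to $\R^3$.

Restricting to the singular set gives the least dimension for Euclidean snowflakes.

\begin{cor}\label{cor:snow}
Let $k\geq1$ and $0<\theta<1$. Then $(\R^k,|\cdot|^\theta)$ admits a bi-Lipschitz embedding into $\R^n$ if and only if $n>k/\theta$. In that case the embedding can be chosen to extend to a quasiconformal homeomorphism of $\R^n$ whose Jacobian is comparable to $\dist(\cdot,\{0\}\times\R^k)^{-n(1-\theta)}$.
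\end{cor}

Thus every locally integrable negative power of the distance to a $k$-plane is comparable to a quasiconformal Jacobian. The embedding criterion for $k=1$ is due to Assouad \cite{Assouad}, and products of his curves give the dimension $k([1/\theta]+1)$. David and Toro \cite{DT} reached $n=k+1$ for $\theta$ sufficiently close to $1$. Naor and Ren \cite{NR} obtained dimension $O(k/\theta)$ with distortion bounded by an absolute constant. At the critical exponent $\theta=k/n$ there is no embedding, but there are H\"older surjections between cubes \cite{BP,Shch}.

The case $n=N$ of Theorem \ref{thm:main} settles the bi-Lipschitz parametrization problem for these spaces.

\begin{cor}\label{cor:param}
A Grushin space is bi-Lipschitz homeomorphic to $\R^N$ if and only if $\sum_{j>i}m_ja_{ij}<m_i$ for every $i$, that is, if and only if its Riemannian volume is locally finite.
\end{cor}

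\subsection{Outline of the proof of Theorem \ref{thm:main}}
As in \cite{Wu,RV}, we deform $\R^n$ inside a nested sequence of tubes. Here the tubes surround a $k$-plane. In Section \ref{sec:constructions} we fold a long thin tube into a given one, losing only a fixed factor of volume. The distortion of one fold is bounded, but it would accumulate under iteration. We remove it after each fold by an ambient version of the corrugations of Nash \cite{Nash} and Kuiper \cite{Kuiper}. The key point is that this correction costs a factor in thickness that does not depend on the length of the fold. For long folds, the cost is absorbed by the strict inequality between the dimensions.

Section \ref{sec:snow} iterates these two steps and proves Theorem \ref{thm:quasi} and Corollary \ref{cor:snow}. In Section \ref{sec:proof} we extend the metric of a general Grushin space to $\R^n$ and remove its singular strata in stages. Section \ref{sec:snow} does this locally, and the local maps are glued by a theorem of Sullivan.

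\section{Preliminaries}

A map is \emph{$L$-bi-Lipschitz} if it multiplies each distance by a factor in $[1/L,L]$. It is \emph{locally $L$-bi-Lipschitz} if this holds near every point. For nonnegative functions or quadratic forms, $u\lesssim v$ means $u\leq Cv$, and $u\simeq v$ means $u\lesssim v\lesssim u$. The Euclidean form is denoted by $e$, and $B_a$ is the open Euclidean ball of radius $a$ about $0$.

Lengths for a form $\sum w_j^{-2}|dx_j|^2$, with $w_j\geq0$ continuous, are computed along absolutely continuous curves, with $0/0=0$ and $a/0=\infty$ for $a>0$. Every such form below is locally at most a multiple of a Grushin form. By Lemma \ref{lem:box}(c), its length distance induces the usual topology. In particular, forms that are comparable on an open set have locally comparable distances there.

For $r\geq0$ define recursively
\[ \lambda_j(x,r)=\prod_{i<j}\max\{|x_i|,b_i(x,r)\}^{a_{ij}},\qquad b_j(x,r)=r\lambda_j(x,r), \]
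and set
\[ g_r=\sum_j\lambda_j(x,r)^{-2}|dx_j|^2,\quad \Bx(x,r)=\{x':|x_j'-x_j|\leq b_j(x,r)\text{ for all }j\}. \]
The forms $g_r$ are nonincreasing in $r$, and $g_0$ is the form of $\G$. Let $\rho_i(x)$ be the unique $r\geq0$ with $b_i(x,r)=|x_i|$. It is continuous in $x$. The next lemma is a version of the ball-box estimates of \cite{FL}.

\begin{lem}\label{lem:box}
The following hold, with constants depending only on $\G$ and, in \textup{(b)}, on $M$.
\begin{enumerate}
\item[(a)] If $\sigma\geq1$, then $\sigma b_j(x,r)\leq b_j(x,\sigma r)\leq\sigma^Cb_j(x,r)$.
\item[(b)] If $|x_i'-x_i|\leq Mb_i(x,r)$ for all $i<j$, then $b_j(x',r)\simeq b_j(x,r)$.
\item[(c)] A curve from $x$ of $g_r$-length at most $r$ stays in $\Bx(x,Cr)$. If $x'\in\Bx(x,r)$, then $d_\G(x,x')\leq3pr$.
\item[(d)] If $x'\in\Bx(x,r)$, then $\max\{\rho_i(x'),r\}\simeq\max\{\rho_i(x),r\}$.
\end{enumerate}
\end{lem}

\begin{proof}
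Parts (a) and (b) follow by induction on $j$. A curve $\gamma$ as in (c) satisfies $|\gamma_j-x_j|\leq\sup b_j(\gamma,r)$. By (b) and induction on $j$, this is $\lesssim b_j(x,r)$, and (a) gives the first claim of (c).

For the second claim, move $x_1,\dots,x_p$ in turn radially outward, the $j$-th by the distance $b_j(x,r)$. Then move them to $x_p',\dots,x_1'$, in this order. Whenever the $j$-th block moves we have $\lambda_j\geq\lambda_j(x,r)$, so the total length is at most $3pr$.

For (d), let $R=\max\{\rho_i(x),r\}$. Then $|x_i'|\leq2b_i(x,R)\leq b_i(x',CR)$ by (a) and (b), so $\rho_i(x')\leq CR$. The reverse estimate follows because $x\in\Bx(x',Cr)$.
\end{proof}

The obstruction to embedding is a standard one; compare \cite{Assouad}.

\begin{lem}\label{lem:obstruction}
Let $k<n$, and give $\R^k$ the metric $\max_j|y_j-y_j'|^{1/s_j}$, where $s_j\geq1$. If a cube in this space admits a bi-Lipschitz embedding $f$ into $\R^n$, then $\sum s_j<n$.
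\end{lem}

\begin{proof}
The image $E$ has Hausdorff dimension $\sum s_j$. Porous subsets of $\R^n$ have dimension less than $n$. So if the claim fails, there are balls of radii $r_l$, centered on $E$, in which $E$ is $r_l/l$-dense.

Rescale these balls to $B_1$, and normalize $f^{-1}$ by translations and by the similarities $y\mapsto(r^{s_j}y_j)_j$ of $\R^k$. We get uniformly bi-Lipschitz maps from $1/l$-dense subsets of $B_1$ into $\R^k$, all sending $0$ to $0$. A subsequence converges to a topological embedding of $B_1\subset\R^n$ into $\R^k$, which is impossible.
\end{proof}

The following theorem of Sullivan \cite{Sullivan} is used only in Section \ref{sec:glue}. The quantitative form is due to Tukia and V\"ais\"al\"a \cite[Section 3]{TV}; see also \cite{Alattar}. Note that $\delta$ does not depend on $L$.

\begin{thm}\label{thm:sullivan}
Let $U\subset\R^n$ be open, let $B\subset U$ be compact, and let $\e>0$. There is $\delta>0$, and for each $L\geq1$ there is $L'\geq1$, such that the following holds. Every locally $L$-bi-Lipschitz embedding $\psi\colon U\to\R^n$ with $|\psi-\id|\leq\delta$ agrees on $B$ with an $L'$-bi-Lipschitz homeomorphism $\hat\psi$ of $\R^n$ with $|\hat\psi-\id|\leq\e$.
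\end{thm}

\section{Basic geometric constructions}\label{sec:constructions}

\subsection{Definitions and notation}
In this section $n=m+k$ with $m,k\geq1$. Points of $\R^n$ are written $(x,y)\in\R^m\times\R^k$, and $x_i,y_j$ are real coordinates. Set
\[ S=\{0\}\times\R^k,\qquad T(r)=[-r,r]^m\times\R^k, \]
and let $\Delta_\mu(x,y)=(x,y_1/\mu_1,\dots,y_k/\mu_k)$ for $\mu\in[1,\infty)^k$. For a number $A\geq1$ we abbreviate $\Delta_{(A,\dots,A)}$ to $\Delta_A$.

A smooth Riemannian metric $g$ on $\R^n$, viewed as a matrix-valued function, is \emph{$(K,r)$-regular} if on $T(r)$ it is $K/r$-Lipschitz and satisfies $K^{-1}e\leq g\leq Ke$. This property persists when $r$ is decreased.

An \emph{$(M,r)$-move} is an $M$-bi-Lipschitz smooth diffeomorphism $\Phi$ of $\R^n$ that is the identity outside $T(r)$ and satisfies $|\Phi-\id|\leq Mr$. It maps $T(r)$ onto itself. Compositions of moves, and their conjugates by $\Delta_\mu$, are moves with a larger $M$. Both notions reduce to the case $r=1$ on passing to $g(rz)$ and $\Phi(rz)/r$.

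\subsection{Folds}
The planar fold in the next lemma is constructed in Section \ref{sec:appendix}.

\begin{lem}\label{lem:planar}
There are absolute constants $0<c<1<C$ such that, for each $\lambda\geq1$, there is a smooth family $(\varphi_s)_{s\in[0,1]}$ of diffeomorphisms of the $(u,v)$-plane with the following properties.
\begin{enumerate}
\item $\varphi_0=\id$, each $\varphi_s$ is the identity for $|u|\geq1$, and all $\varphi_s$ commute with one nonzero translation in $v$.
\item On the strip $|u|\leq c/\lambda$, the map $P(u,v)=\varphi_1(u,v/\lambda)$ satisfies $\|DP\|,\|(DP)^{-1}\|\leq C$ and $\|D^2P\|\leq C\lambda$.
\end{enumerate}
\end{lem}

We apply it in one coordinate plane after another. This is the usual way of fitting a thin box into a cube; see for instance \cite{Guth}.

\begin{lem}\label{lem:fold}
There is $K=K(n)$ with the following property. For each $\mu\in[1,\infty)^k$ there is an $(M,1)$-move $\Phi$, with $M=M(\mu,n)$, such that $(\Phi\circ\Delta_\mu)^*g$ is $(K,w)$-regular whenever $g$ is $(10,1)$-regular. Here $w=K^{-1}(\mu_1\cdots\mu_k)^{-1/m}$.
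\end{lem}

\begin{proof}
Consider a tube $\Pi=\prod_l[-w_l,w_l]\times\R^k$ with all $w_l\leq\frac12$, and indices $i\leq m$, $j\leq k$. Take $\varphi_s$ from Lemma \ref{lem:planar} with $\lambda=\mu_j^{1/m}$. Let $\chi$ be a smooth $[0,1]$-valued function of the coordinates $x_l$, $l\neq i$, equal to $1$ on $[-\frac12,\frac12]^{m-1}$ and supported in $(-1,1)^{m-1}$. If $m=1$, take $\chi=1$. The map
\[ (x_i,y_j)\mapsto w_i\,\varphi_\chi(x_i/w_i,\,y_j/w_i), \]
with all other coordinates unchanged, is a diffeomorphism supported in $T(1)$. By periodicity it is a move. Let $P_{ij}$ be this map preceded by division of $y_j$ by $\lambda$.

Let $\Pi'$ be obtained from $\Pi$ by replacing $w_i$ with $w_i'=cw_i/\lambda$. Then $P_{ij}(\Pi')\subset\Pi$, and on $\Pi'$ we have
\[ \|DP_{ij}\|,\ \|(DP_{ij})^{-1}\|\leq C,\qquad \|D^2P_{ij}\|\leq C/w_i'. \]

Start with $T(\frac12)$ and perform this step once for each of the $mk$ pairs $(i,j)$, always on the tube last obtained. The final tube is $T(w')$ with $w'=\frac12c^k(\mu_1\cdots\mu_k)^{-1/m}$. The composition $P$ of the $mk$ maps sends $T(w')$ into $T(\frac12)$, and it has the form $\Phi\circ\Delta_\mu$ for an $(M,1)$-move $\Phi$. On $T(w')$ the chain rule bounds $\|DP\|$, $\|(DP)^{-1}\|$ and $w'\|D^2P\|$ in terms of $n$. Since $T(w')$ is convex, the claim follows.
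\end{proof}

\subsection{Corrugations}
The next lemma brings the regularity constant back to $10$.

\begin{lem}\label{lem:correct}
For each $K\geq1$ there are $A,M\geq1$ and $\delta>0$, depending only on $K$ and $n$, with the following property. For every $(K,1)$-regular metric $g$ there is an $(M,1)$-move $\Psi$ such that $(\Psi\circ\Delta_A)^*g$ is $(10,\delta)$-regular.
\end{lem}

\begin{proof}
Put $A=\sqrt{10K}$. Call a smooth function \emph{controlled} if it and each of its derivatives are bounded in terms of $K$, $n$ and the order of the derivative. Call a metric controlled if its matrix and the inverse matrix are. Call a diffeomorphism $\Psi$ controlled if $\Psi-\id$ and $\Psi^{-1}-\id$ are. Compositions and pullbacks preserve these properties. The time-one map of a controlled vector field is controlled.

Mollify $y\mapsto g(0,y)$ at scale $1/(10K^2)$, and regard the result as a metric $\tilde g$ on $\R^n$ that does not depend on $x$. Then $\tilde g$ is controlled, $K^{-1}e\leq\tilde g\leq Ke$, and
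\begin{equation}\label{eq:mollify}
\tfrac12\tilde g\leq g\leq2\tilde g\quad\text{on }T(r_0),\qquad r_0=1/(10\sqrt m K^2).
\end{equation}
Fix a controlled cutoff $\chi\colon\R^m\to[0,1]$, supported in $[-r_0,r_0]^m$ and equal to $1$ on $[-r_0/2,r_0/2]^m$. All diffeomorphisms below are supported in $T(r_0)$. For a metric $h$, let $h_S$ be the induced metric on $S=\R^k$. We say that $h$ is \emph{split} if $h=|dx|^2+h_S$ at every point of $S$.

\emph{Step 1: For every controlled $h$ there is a controlled diffeomorphism that fixes $S$ pointwise and pulls $h$ back to a split metric.} Completing the square, write the form $h$ at $(0,y)$ as
\[ h(\xi,\eta)=\langle Q(y)\xi,\xi\rangle+h_S(\eta+R(y)\xi),\qquad(\xi,\eta)\in\R^m\times\R^k. \]
The matrices $Q$ and $R$ are controlled, and $Q$ is uniformly positive definite. The vector fields $\chi(x)(0,-R(y)x)$ and $\chi(x)(-\frac12(\log Q(y))x,0)$ are controlled and vanish on $S$. At $(0,y)$, their time-one maps have differentials $(\xi,\eta)\mapsto(\xi,\eta-R\xi)$ and $(\xi,\eta)\mapsto(Q^{-1/2}\xi,\eta)$. Pulling back by the first map and then by the second gives a split metric.

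\emph{Step 2: For every controlled split $h$ and every $j\leq k$ there is a controlled diffeomorphism $\Psi$ with}
\begin{equation}\label{eq:corrugate}
\|(\Psi^*h)_S-h_S-\beta(y)\,dy_j^2\|\leq1/k,\qquad 0.4A^2\leq\beta\leq0.5A^2.
\end{equation}
Let $V(y)$ be the vector field on $S$ that is $h_S$-orthogonal to $\ker dy_j$ and has $dy_j(V)=1$. Let $v(y)$ be its $h_S$-length. Then $V$, $v$ and $1/v$ are controlled, and
\[ h_S(\eta)=h_S(\eta-\eta_jV)+v^2\eta_j^2. \]
Define $\ell(y)$ and $\phi(y,t)$ by
\[ \ell=\frac1{2\pi}\int_0^{2\pi}\sqrt{v^2+A^2\cos^2u}\,du,\qquad\int_0^{\phi}\sqrt{v^2+A^2\cos^2u}\,du=\ell t. \]
The function $\sigma=\phi-t$ is $2\pi$-periodic in $t$ and controlled. Moreover,
\begin{equation}\label{eq:speed}
\phi_t^2\,(v^2+A^2\cos^2\phi)=\ell^2,
\end{equation}
so $\phi_t$ has a positive lower bound depending only on $K$ and $n$. By the Jensen and Cauchy--Schwarz inequalities, $\beta=\ell^2-v^2$ lies between $4A^2/\pi^2$ and $A^2/2$.

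For small $\e>0$ set
\[ \Psi'(x,y)=\big(x,\ y+\e\chi(x)\sigma(y,y_j/\e)V(y)\big). \]
Then $D\Psi'=\id+\chi\sigma_t\,(0,V)\otimes dy_j+O(\e)$, where the implied constants depend only on $K$ and $n$. The main term is bounded and has determinant $1+\chi\sigma_t\geq\min\{1,\phi_t\}$. So for small $\e$ the map $\Psi'$ is a proper local diffeomorphism of $\R^n$, and hence a diffeomorphism.

Let $\Psi''$ be the time-one map of $\e A\chi(x)\sin(y_j/\e)\partial_{x_1}$, and put $\Psi=\Psi''\circ\Psi'$. Evaluate $\phi$ and $\sigma$ at $(y,y_j/\e)$. The $y_j$-coordinate of $\Psi'(0,y)$ is $\e\phi$. So if $\e A<r_0/2$, then
\[ \Psi(0,y)=(\e A\sin\phi\;\mathbf e_1,\ y+\e\sigma V), \]
where $\mathbf e_1$ is the first basis vector of $\R^m$. The derivative of this map in the direction $\eta\in\R^k$ is
\[ \big(A\phi_t\cos\phi\;\eta_j\mathbf e_1,\ (\eta-\eta_jV)+\phi_t\eta_jV\big)+O(\e|\eta|). \]
The matrix of $h$ at $\Psi(0,y)$ differs by $O(\e)$ from the split matrix at $(0,y)$. Hence \eqref{eq:speed} gives $(\Psi^*h)_S=h_S+\beta\,dy_j^2+O(\e)$. Fix $\e$, depending only on $K$ and $n$, so that \eqref{eq:corrugate} holds. With this choice $\Psi$ is controlled.

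\emph{Step 3: Conclusion.} Starting with $\tilde g$, apply Steps 1 and 2 alternately for $j=1,\dots,k$, and finish with Step 1. Let $\Psi$ be the resulting composition. It is controlled, so it is an $(M,1)$-move. The metric $\Psi^*\tilde g$ is split.

Step 1 does not change the induced metric on $S$. Both $\tilde g_S$ and the total error in \eqref{eq:corrugate} have norm at most $K=0.1A^2$. Therefore
\[ 0.3A^2|dy|^2\leq(\Psi^*\tilde g)_S\leq0.7A^2|dy|^2. \]
Since $\Psi(S)\subset T(r_0)$, it follows from \eqref{eq:mollify} that $g'=(\Psi\circ\Delta_A)^*g$ satisfies $0.15e\leq g'\leq2e$ at points of $S$. Also, $g'$ is Lipschitz on $T(1)$ with a constant depending only on $K$ and $n$. Hence $g'$ is $(10,\delta)$-regular for some $\delta=\delta(K,n)$.
\end{proof}

\subsection{Bi-Lipschitz maps of tubes}
We combine the two constructions. It is essential below that $c$ does not depend on $\mu$.

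\begin{lem}\label{lem:cycle}
There are $A\geq1$ and $c>0$, depending only on $n$, such that for each $\mu\in[A,\infty)^k$ there is $M\geq1$ with the following property. For every $r>0$ and every $(10,r)$-regular $g$, there is an $(M,r)$-move $\Theta$ such that $(\Theta\circ\Delta_\mu)^*g$ is $\big(10,\ c(\mu_1\cdots\mu_k)^{-1/m}r\big)$-regular.
\end{lem}

\begin{proof}
We may assume $r=1$. Take $K$ from Lemma \ref{lem:fold}, and then $A$ and $\delta$ from Lemma \ref{lem:correct}. Lemma \ref{lem:fold}, applied to $\mu'=\mu/A$, gives a move $\Phi$ such that $(\Phi\circ\Delta_{\mu'})^*g$ is $(K,w)$-regular for $w=K^{-1}(\mu_1\cdots\mu_k)^{-1/m}$. Lemma \ref{lem:correct}, applied at scale $w$, gives a move $\Psi$ such that $(\Phi\circ\Delta_{\mu'}\circ\Psi\circ\Delta_A)^*g$ is $(10,\delta w)$-regular. Take $\Theta=\Phi\circ\Delta_{\mu'}\circ\Psi\circ\Delta_{\mu'}^{-1}$ and $c=\delta/K$.
\end{proof}

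\section{Snowflaking homeomorphisms in $\R^n$}\label{sec:snow}

We now allow a different exponent in each direction. For $\alpha\in[0,\infty)^k$ and $0\leq r\leq R\leq\infty$ with $R>0$ and $r<\infty$, let $d^{r,R}$ be the length distance on $\R^m\times\R^k$ of
\[ g^{r,R}=|dx|^2+\sum_{j=1}^k\min\{\max\{|x|,r\},R\}^{-2\alpha_j}dy_j^2. \]

\begin{prop}\label{prop:flat}
Let $n=m+k$, and let $\beta\in[0,\infty)^k$ satisfy $\sum\beta_j<m$. There is $L=L(\beta,n)$ such that, for each $\alpha=\sigma\beta$ with $0\leq\sigma\leq1$, there are $L$-bi-Lipschitz homeomorphisms
\[ F\colon(\R^n,d^{0,1})\to\R^n\qquad\text{and}\qquad F_\infty\colon(\R^n,d^{0,\infty})\to\R^n, \]
with $F-\id$ bounded.
\end{prop}

We first compare the distances. Suppose that $(x,y)$ and $(x',y')$ are joined by a curve of $g^{r,R}$-length $\ell$. Move $x$ radially outward by $\ell+r$ to a point $\bar x$. Along the curve, $g^{r,R}$ is at least the constant form $g^{0,R}(\bar x)$. So the polygon with vertices $(x,y)$, $(\bar x,y)$, $(\bar x,y')$, $(x',y')$ has $g^{0,R}$-length at most $4\ell+2r$. Thus
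\begin{equation}\label{eq:trunc}
d^{r,R}\leq d^{0,R}\leq4d^{r,R}+2r.
\end{equation}
If $x$ and $x'$ lie in a nonzero linear subspace, we may choose $\bar x$ in it too. Hence the inclusion $\G^{m,k}_\alpha\subset\G^{m',k}_\alpha$ is $4$-bi-Lipschitz for $1\leq m\leq m'$.

\begin{proof}[Proof of Proposition \ref{prop:flat}]
A coordinate with $\alpha_j=0$ splits off as a Euclidean factor, so we may assume that $\sigma>0$ and all $\beta_j>0$. Take $A$ and $c$ from Lemma \ref{lem:cycle}. Since $\sum\beta_j<m$, there is $\zeta_0\in(0,1)$ so small that the numbers $\mu_j=\zeta_0^{-\beta_j}$ satisfy
\[ \mu_j\geq A\qquad\text{and}\qquad\zeta_0\leq c(\mu_1\cdots\mu_k)^{-1/m}. \]
Let $M$ be the constant of Lemma \ref{lem:cycle} for this $\mu$. Put $\zeta=\zeta_0^{1/\sigma}\leq\zeta_0$, so that $\mu_j=\zeta^{-\alpha_j}$. Neither $\mu$ nor $M$ depends on $\sigma$.

Start with $G_0=\id$. Lemma \ref{lem:cycle} inductively gives $(M,\zeta^i)$-moves $\Theta_i$ and diffeomorphisms
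\[ G_{i+1}=G_i\circ\Theta_i\circ\Delta_\mu \]
such that $G_i^*e$ is $(10,\zeta^i)$-regular for every $i$. Set $F_i=G_i\circ\Delta_\mu^{-i}$. Then $F_{i+1}=G_i\circ\Theta_i\circ\Delta_\mu^{-i}$, so $F_{i+1}=F_i$ outside $T(\zeta^i)$. Since $G_i$ is $\sqrt{10}$-Lipschitz on the convex set $T(\zeta^i)$, we have $|F_{i+1}-F_i|\leq\sqrt{10}M\zeta^i$. Thus $F_i$ converges uniformly to a continuous map $F$ with $F-\id$ bounded. By Brouwer's theorem, $F$ is onto.

On $T(\zeta^l)$, both $F_l^*e$ and $F_{l+1}^*e$ are within a factor $10M^2$ of $|dx|^2+\sum\mu_j^{2l}dy_j^2$. For $l<i$, the map $F_i$ equals $F_{l+1}$ outside $T(\zeta^{l+1})$. It is the identity outside $T(1)$. It follows that $F_i^*e\simeq g^{\zeta^i,1}$ on all of $\R^n$, with constants depending only on $\beta$ and $n$. Since $F_i$ is a diffeomorphism of $\R^n$, this gives
\[ |F_i(z)-F_i(z')|\simeq d^{\zeta^i,1}(z,z'). \]
Let $i\to\infty$ and use \eqref{eq:trunc}. We find that $F$ is $L$-bi-Lipschitz for $d^{0,1}$.

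The dilation $\mathcal D_R(x,y)=(Rx,(R^{1+\alpha_j}y_j)_j)$ satisfies $\mathcal D_R^*g^{0,R}=R^2g^{0,1}$. Hence $R\,(F\circ\mathcal D_R^{-1}-F(0))$ fixes $0$ and is $L$-bi-Lipschitz for $d^{0,R}$. On any bounded set, $d^{0,R}=d^{0,\infty}$ for large $R$. By the Arzel\`a--Ascoli theorem, these maps subconverge as $R\to\infty$ to an $L$-bi-Lipschitz embedding $F_\infty$. Its image is closed by completeness and open by invariance of domain, so it is $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Apply Proposition \ref{prop:flat} with $n-k$ in place of $m$ and with all $\beta_j=(n-\e)/k-1$. We get a bi-Lipschitz homeomorphism $F_\infty\colon\G^{n-k,k}_\alpha\to\R^n$ whose constant depends only on $n$ and $\e$. After a reflection, we may assume that it preserves orientation. Its restriction to $\G^{m,k}_\alpha$ is bi-Lipschitz, with at most four times the constant.

As in \cite{Meyerson}, let $H(x,y)=(|x|^\alpha x,y)$. Outside $S$ we have $H^*e\simeq|x|^{2\alpha}g^{0,\infty}$. So near each point $(u,y)$ with $u\neq0$, the homeomorphism $Q=F_\infty\circ H^{-1}$ multiplies Euclidean distances by a factor comparable to $|u|^{-\alpha/(1+\alpha)}$. Closed sets of $\sigma$-finite $(n-1)$-measure are removable for quasiconformal homeomorphisms \cite[Theorem 35.1]{Vais}. Hence $Q$ is quasiconformal on $\R^n$. Since $H$ preserves the subspace $\R^m\times\{0\}\times\R^k$, the image of $\G^{m,k}_\alpha$ is a quasiplane.
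\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:snow}]
If an embedding exists, then $n\geq k/\theta>k$, and Lemma \ref{lem:obstruction} gives $n>k/\theta$. Conversely, suppose that $n>k/\theta$ and put $\alpha=1/\theta-1$. By Lemma \ref{lem:box}(c), the distance of $\G^{n-k,k}_\alpha$ on $S$ is comparable to $|y-y'|^\theta$. The map $Q$ above equals $F_\infty$ on $S$, and its Jacobian is comparable to $|u|^{-n(1-\theta)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We return to a general Grushin space, so the $x_j$ are again blocks of coordinates. Constants in this section may depend on $\G$ and $n$.

For $I\neq\emptyset$, let $\Sigma_I$ be the set where $x_i=0$ exactly for $i\in I$. On a compact subset of $\Sigma_I$, induction on $j$ gives $b_j(x,r)\simeq r^{s_j}$ for $r\leq1$. By Lemma \ref{lem:box}(c), $d_\G$ is locally comparable on $\Sigma_I$ to $\max_{j\notin I}|x_j-x_j'|^{1/s_j}$. Thus $\dim_H\Sigma_I=D_I$. The set $\Sigma$ is a union of some of the $\Sigma_I$. For the remaining $I$, all $s_j$ equal $1$ and $D_I<N$. So the condition of Theorem \ref{thm:main} is equivalent to
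\begin{equation}\label{eq:cond}
n\geq N\quad\text{and}\quad D_I<n\ \text{ for all }I\neq\emptyset.
\end{equation}
If $\G$ embeds into $\R^n$, then $n\geq N$ by invariance of domain, and Lemma \ref{lem:obstruction} gives $D_I<n$. This proves necessity.

\begin{proof}[Proof of Corollary \ref{cor:param}, assuming Theorem \ref{thm:main}]
Since $\G$ is complete, every bi-Lipschitz embedding $\G\to\R^N$ is onto. By \eqref{eq:weights},
\[ D_I-N=\sum_{i\in I}s_i\Big(\sum_{j>i}m_ja_{ij}-m_i\Big). \]
This is negative for all nonempty $I$ exactly when every bracket is negative. That is also the condition for $\prod_j\lambda_j^{-m_j}$ to be locally integrable.
\end{proof}

From now on assume \eqref{eq:cond}. Write $z=(t,x)\in\R^{n-N}\times\R^N$, with $t=0$ if $n=N$. For $1\leq q\leq p$, let $\tau_q(z)$ be the maximum of $|t|$ and the $q$-th smallest of the numbers $\rho_1(x),\dots,\rho_p(x)$. Let $d_q$ be the length distance on $\R^n$ of
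\[ h_q=|dt|^2+g_{\tau_q(z)}. \]
Then $h_p\leq\dots\leq h_1\leq|dt|^2+g_0$.

Since $g_r=g_0$ at $x$ for $r\leq\min_i\rho_i(x)$, we have $h_1=|dt|^2+g_{|t|}$. A curve of $h_1$-length $\ell$ that starts on $\{t=0\}$ stays in $\{|t|\leq\ell\}$, so its projection to $\R^N$ has $g_\ell$-length at most $\ell$. By Lemma \ref{lem:box}(c), the map $x\mapsto(0,x)$ is a bi-Lipschitz embedding of $\G$ into $(\R^n,d_1)$. Theorem \ref{thm:main} therefore follows from the next statement.

\begin{prop}\label{prop:chain}
The space $(\R^n,d_p)$ is bi-Lipschitz homeomorphic to $\R^n$. For $2\leq q\leq p$, the space $(\R^n,d_{q-1})$ is bi-Lipschitz homeomorphic to $(\R^n,d_q)$.
\end{prop}

\subsection{Model metrics}
For $I\neq\emptyset$, with $s_j=s_j^I$, set
\[ \omega_I(z)=\max\Big\{|t|,\ \max_{i\in I}|x_i|^{1/s_i}\Big\},\qquad h^I=|dt|^2+\sum_{j=1}^p\min\{\omega_I,1\}^{2-2s_j}|dx_j|^2. \]

\begin{lem}\label{lem:model}
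The space $(\R^n,d_p)$ is bi-Lipschitz homeomorphic to $\R^n$. For each $I\neq\emptyset$ and $\delta>0$ there is a bi-Lipschitz homeomorphism $f^I\colon(\R^n,h^I)\to\R^n$ with $|f^I-\id|\leq\delta$.
\end{lem}

\begin{proof}
Write $u=(t,(x_i)_{i\in I})\in\R^m$ and $y=(x_j)_{j\notin I}\in\R^k$, so that $m+k=n$. Let $\mathcal D_r$ multiply $t$ by $r$ and each $x_j$ by $r^{s_j}$. Define $\kappa(0)=0$ and
\[ \kappa(u)=\big(t,(\omega_I^{1-s_i}x_i)_{i\in I}\big). \]
If $\|\cdot\|$ is the largest of the Euclidean norms of the blocks, then $\|\kappa(u)\|=\omega_I$. So $\kappa$ is a homeomorphism of $\R^m$, and its inverse multiplies the $i$-th block of $v$ by $\|v\|^{s_i-1}$. Both maps are locally Lipschitz away from $0$, and $\kappa\circ\mathcal D_r=r\kappa$.

By homogeneity and the compactness of $\{\omega_I=1\}\subset\R^m$, the speed of a curve $u$ for the form $|dt|^2+\sum_{i\in I}\omega_I^{2-2s_i}|dx_i|^2$ is comparable to the Euclidean speed of $\kappa(u)$ wherever $u\neq0$. Curves through $0$ cause no difficulty. Indeed, suppose that a continuous curve is locally absolutely continuous outside its zero set, with integrable derivative. Then it is absolutely continuous, and its derivative vanishes almost everywhere on the zero set.

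Take first $I=\{1,\dots,p\}$. By induction on the index, $\max_i\rho_i(x)\leq r$ if and only if $|x_i|\leq r^{s_i}$ for all $i$, and in that case $b_j(x,r)=r^{s_j}$. Hence $\tau_p=\omega_I$ and $h_p=|dt|^2+\sum_j\omega_I^{2-2s_j}|dx_j|^2$. So $\kappa$ proves the first claim.

For general $I$, let $\hat\kappa$ equal $\kappa$ where $\omega_I\leq1$ and the identity elsewhere. Then $\min\{|\hat\kappa|,1\}\simeq\min\{\omega_I,1\}$. So $\hat\kappa\times\id$ is a bi-Lipschitz homeomorphism of $(\R^n,h^I)$ onto the space $(\R^n,d^{0,1})$ of Section \ref{sec:snow}. Its exponents are the numbers $s_j-1$ with $j\notin I$, each repeated $m_j$ times. Their sum is $D_I-k$, which is less than $m$ by \eqref{eq:cond}.

Compose with the map $F$ of Proposition \ref{prop:flat}, or with the identity if $k=0$. We get a bi-Lipschitz homeomorphism $f\colon(\R^n,h^I)\to\R^n$ with $f-\id$ bounded. Each $\mathcal D_r$ is bi-Lipschitz both for $h^I$ and for $e$. So $f^I=\mathcal D_r\circ f\circ\mathcal D_r^{-1}$ has the required properties when $r$ is small.
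\end{proof}

\subsection{Local structure}
Fix $q\in\{2,\dots,p\}$. Let $Z=\{\tau_q=0\}$ and $\Omega=\R^n\setminus Z$. For $z=(t,x)\in\Omega$, let $\Lambda_z$ be the diagonal linear map that multiplies the $t$-block by $\tau_q(z)$ and the $j$-th block by $b_j(x,\tau_q(z))$.

\begin{lem}\label{lem:local}
There is $c>0$ such that the following hold uniformly in $z^0\in\Omega$. Write $R=\tau_q(z^0)$, $\Lambda=\Lambda_{z^0}$ and $U=z^0+\Lambda(B_{4c})$.
\begin{enumerate}
\item For $z\in U$ we have $\tau_q(z)\simeq R$ and $\Lambda_z\simeq\Lambda$. In particular, $U\subset\Omega$, and $\Lambda^*h_q\simeq R^2e$ on $\Lambda^{-1}U$.
\item On $\Lambda^{-1}U$, the form $\Lambda^*h_{q-1}$ is comparable either to $R^2e$ or to $R^2h^I$ for some $I\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0<\e\leq\frac12$. By Lemma \ref{lem:box}(a), if $c$ is small in terms of $\e$, then every $z\in U$ has $|t-t^0|\leq\e R$ and $x\in\Bx(x^0,\e R)$. Let $\phi$ be any of the functions $|t|$, $\rho_i$, $\tau_l$. By Lemma \ref{lem:box}(d),
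\[ \max\{\phi(z),\e R\}\simeq\max\{\phi(z^0),\e R\}, \]
with a constant independent of $\e$. So we can fix $\e$, and then $c$, such that on $U$
\begin{equation}\label{eq:stable}
\phi\simeq\phi(z^0)\ \text{ if }\phi(z^0)\geq R,\qquad\phi\lesssim R\ \text{ if }\phi(z^0)\leq R.
\end{equation}
With Lemma \ref{lem:box}(a),(b), this proves (1). It also gives the first alternative of (2) when $\tau_{q-1}(z^0)=R$.

Suppose that $\tau_{q-1}(z^0)<R$. Then $|t^0|<R$, and $I=\{i:\rho_i(x^0)<R\}$ has exactly $q-1$ elements. For $z\in U$ put $\tau=\max\{|t|,\max_{i\in I}\rho_i(x)\}$. By \eqref{eq:stable}, $\tau\lesssim R$, while $\rho_i(x)\gtrsim R$ for $i\notin I$. Hence $\tau_{q-1}(z)\simeq\tau$.

Assume that $\tau>0$, and consider the ratio
\[ \frac{\max\{|x_i|,b_i(x,\tau)\}}{\max\{|x_i^0|,b_i(x^0,R)\}}. \]
For $i\in I$ it equals $b_i(x,\tau)/b_i(x^0,R)$. For $i\notin I$ it is comparable to $1$, because $b_i(x,\tau)\lesssim b_i(x^0,R)\leq|x_i^0|$ and $|x_i-x_i^0|\leq\frac12|x_i^0|$. By \eqref{eq:weights} and induction on $j$,
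\begin{equation}\label{eq:power}
b_j(x,\tau)\simeq(\tau/R)^{s_j}\,b_j(x^0,R).
\end{equation}
We have $|t|\leq\tau$ and $|x_i|\leq b_i(x,\tau)$ for $i\in I$, and at least one of these is an equality. So \eqref{eq:power} gives $\omega_I(\Lambda^{-1}z)\simeq\tau/R\lesssim1$. Using \eqref{eq:power} again, at the point $\Lambda^{-1}z$ we get
\[ \Lambda^*h_{q-1}\simeq R^2|dt|^2+\sum_j\frac{\tau^2b_j(x^0,R)^2}{b_j(x,\tau)^2}|dx_j|^2\simeq R^2h^I. \]
The comparison extends to the points with $\tau=0$, since the reciprocals of the coefficients are continuous.
\end{proof}

\subsection{Gluing}\label{sec:glue}
We glue the local models by the coloring method used in \cite{TV}. For $z\in\Omega$ and $0<a\leq4$, put $U_a(z)=z+\Lambda_z(B_{ac})$. By Lemma \ref{lem:local}(1), $\Lambda_z\simeq\Lambda_{z'}$ whenever $U_4(z)$ meets $U_4(z')$. So there is $a_*\in(0,1)$ such that $z'\in U_1(z)$ whenever $U_{a_*}(z)$ meets $U_{a_*}(z')$.

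Choose a maximal disjoint family of sets $U_{a_*}(z_\nu)$, and write $U^\nu_a=U_a(z_\nu)$. The sets $U^\nu_1$ cover $\Omega$. By a comparison of volumes, each $U_4^\nu$ meets a bounded number of the others. So we can color the indices with colors $1,\dots,J$ in such a way that the sets $U^\nu_4$ of any one color are disjoint.

Let $0<\delta\leq1$. Call a topological embedding $f$ of an open subset of $\Omega$ into $\Omega$ \emph{$\delta$-good} if $f(z)\in U_\delta(z)$ for all $z$ and if, for some $L$, it is locally $L$-bi-Lipschitz from $d_{q-1}$ to $d_q$. For every $\delta$ there are $\delta$-good maps $f_\nu$ on the sets $U^\nu_3$, with $L$ independent of $\nu$. Indeed, according to the alternative in Lemma \ref{lem:local}(2), take either the identity or $\Lambda_{z_\nu}\circ f^I\circ\Lambda_{z_\nu}^{-1}$, where $f^I$ is a map from Lemma \ref{lem:model} close enough to the identity.

\begin{lem}\label{lem:glue}
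For every $\delta\in(0,1]$ there is a $\delta$-good map on $\Omega$.
\end{lem}

\begin{proof}
Put $a_l=2-l/J$, and let $W_l$ be the union of the sets $U^\nu_{a_l}$ of color at most $l$. Then $W_0=\emptyset$ and $W_J=\Omega$. We show by induction on $l$ that $W_l$ carries a $\delta$-good map for every $\delta$.

Let $f$ on $W_{l-1}$ and $f_\nu$ on $U_3^\nu$ be $\delta'$-good, with $\delta'$ to be chosen. Fix $a'\in(a_l,a_{l-1})$, and let $W'$ be the union of the sets $U^\nu_{a'}$ of color less than $l$.

Consider an index $\nu$ of color $l$, and use affine coordinates in which $U^\nu_a=B_a$. On $B_4$, the distance $d_q$ is locally comparable to a constant multiple of the Euclidean distance. The maps $f$ and $f_\nu$ move points of $B_3$ by at most $C\delta'$. Let $E=W'\cap B_2$, and let $E_s$ be its open $s$-neighborhood. Since neighboring maps $\Lambda_z$ are comparable, there is $\eta>0$, independent of $\nu$ and $\delta'$, with $E_{3\eta}\subset W_{l-1}\cap B_3$.

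For small $\delta'$ we have $f_\nu(E)\subset E_\eta$ and, by Brouwer's theorem, $f_\nu(E_{3\eta})\supset E_{2\eta}$. So $\psi_\nu=f\circ f_\nu^{-1}$ is an embedding of $E_{2\eta}$ within $2C\delta'$ of the identity. It is locally $L$-bi-Lipschitz in the Euclidean metric, with $L$ independent of $\nu$.

Fix a grid of closed cubes of diameter $\eta/4$. Let $B$ be the union of the cubes that meet $E_\eta$, and let $U\subset E_{2\eta}$ be the open $\eta/2$-neighborhood of $B$. Only finitely many pairs $(B,U)$ occur as $\nu$ varies. Given $\e>0$, we can therefore choose $\delta'\leq\e$ so that Theorem \ref{thm:sullivan} applies to all the $\psi_\nu$. It gives uniformly bi-Lipschitz homeomorphisms $\hat\psi_\nu$ of $\R^n$, within $\e$ of the identity, such that $\hat\psi_\nu\circ f_\nu=f$ on $E$. If $E$ is empty, take $\hat\psi_\nu=\id$.

Define $\tilde f=f$ on $W'$, and $\tilde f=\hat\psi_\nu\circ f_\nu$ on each $U_2^\nu$ of color $l$. These definitions agree on overlaps. For small $\e$, the map $\tilde f$ is locally bi-Lipschitz from $d_{q-1}$ to $d_q$ with a uniform constant, and $\tilde f(z)\in U_{C\e}(z)$ for all $z$.

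It remains to check injectivity on $W_l$. Suppose that $\tilde f(z)=\tilde f(z')$, where $z\in U^\nu_{a_l}$ and $\nu$ has color at most $l$. Then $U_{C\e}(z)$ meets $U_{C\e}(z')$. For small $\e$ this forces $z'\in U^\nu_{a'}$. But $\tilde f$ is injective on $U^\nu_{a'}$, so $z=z'$. Thus $\tilde f|W_l$ is $\delta$-good when $\e$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
The first claim is part of Lemma \ref{lem:model}. For the second, let $f\colon\Omega\to\Omega$ be $\delta$-good with $\delta$ small. By Brouwer's theorem $f(U_2^\nu)\supset U_1^\nu$, so $f$ is onto. Extend $f$ by the identity on $Z$. Since $\Lambda_z\to0$ as $z$ tends to a point of $Z$, the extension is a continuous bijection of $\R^n$. By invariance of domain it is a homeomorphism.

On $Z\subset\{t=0\}$ we claim that
\begin{equation}\label{eq:onZ}
d_q\leq d_{q-1}\leq d_\G\lesssim d_q.
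\end{equation}
Only the last inequality needs proof. Take a curve of $h_q$-length $\ell$ between two points of $Z$. If it passes through $z\in\Omega$, then it must leave $U_4(z)$, so $\tau_q(z)\leq C\ell$ by Lemma \ref{lem:local}(1). Hence its projection to $\R^N$ has $g_{C\ell}$-length at most $\ell$, and Lemma \ref{lem:box}(c) gives \eqref{eq:onZ}.

Now take any curve from $z$ to $z'$, of $h_{q-1}$-length $\ell$. If it avoids $Z$, then $d_q(f(z),f(z'))\leq L\ell$. Otherwise, let $w$ and $w'$ be its first and last points in $Z$. By continuity, $d_q(f(z),w)$ and $d_q(w',f(z'))$ are at most $L\ell$. By \eqref{eq:onZ}, $d_q(w,w')\lesssim\ell$. So $f$ is Lipschitz from $d_{q-1}$ to $d_q$. The same argument applies to $f^{-1}$. This proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Appendix}\label{sec:appendix}

This section constructs the planar fold.

\begin{proof}[Proof of Lemma \ref{lem:planar}]
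\emph{Step 1: A serpentine strip.} Fix a smooth, odd, nondecreasing function $\vartheta_0$ that equals $\pi/2$ on $[1,\infty)$, and put $b=\int_{-1}^1\cos\vartheta_0>0$. Define a smooth function $\vartheta$ by $\vartheta=\vartheta_0$ on $[-\lambda,\lambda]$ and $\vartheta(t+2\lambda)=-\vartheta(t)$. Set
\[ \gamma(t)=\int_0^t(\sin\vartheta,\cos\vartheta),\qquad E(u,t)=\gamma(t)+u\,(\cos\vartheta(t),-\sin\vartheta(t)). \]
The first coordinate of $\gamma$ lies in $[0,2\lambda]$, and $E(u,t+4\lambda)=E(u,t)+(0,2b)$.

The columns of $DE$ are orthogonal, with lengths $1$ and $|1-u\vartheta'|$. So on a strip of absolute width, $DE$, $(DE)^{-1}$ and $D^2E$ have absolute bounds. Hence there is an absolute $\eta\in(0,1)$ such that $E$ is injective on each set $\{|u|\leq\eta,\ |t-t_0|\leq\eta\}$, with these bounds holding there.

Suppose that $t'-t\geq\eta$. If $[t,t']$ meets $2\lambda\Z$, then the second coordinates of $\gamma(t)$ and $\gamma(t')$ differ by at least $\int_0^{\eta/2}\cos\vartheta_0$. Otherwise both coordinates of $\gamma$ are monotone on $[t,t']$, and $|\gamma(t')-\gamma(t)|\geq\eta/\sqrt2$. It follows that $E$ embeds the strip $|u|\leq c_0$, for some absolute $c_0\in(0,\eta)$.

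\emph{Step 2: Extension to the plane.} The map $\tilde E(u,v)=E(u,2\lambda v/b)$ induces an embedding of the annulus $[-c_0,c_0]\times\R/2b\Z$ into $(-3\lambda,3\lambda)\times\R/2b\Z$. We show that it is isotopic to the inclusion. The closed curves
\[ \gamma_s(v)=(1-s)(0,v)+s\tilde E(0,v),\qquad0\leq s\leq1, \]
are smoothly embedded, because for $s<1$ the second coordinate has positive derivative. Shrink the annulus in the $u$-direction, carry it along as a thin normal neighborhood of $\gamma_s$, and at $s=1$ expand it along the normals. This is the required isotopy.

By the isotopy extension theorem \cite[Chapter 8, Theorem 1.3]{Hirsch}, it extends to a compactly supported isotopy of the open annulus that starts at the identity. Lift this isotopy to the plane, extend it by the identity, and call the result $\psi_s$. Then $\psi_1=\tilde E$ for $|u|\leq c_0$.

The maps $\varphi_s(z)=\psi_s(3\lambda z)/(3\lambda)$ satisfy (1). For $|u|\leq c_0/(3\lambda)$ we have
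\[ \varphi_1(u,v/\lambda)=\frac1{3\lambda}E(3\lambda u,\,6\lambda v/b), \]
so (2) follows from the bounds on $E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alattar} M. Alattar, \emph{Deformations of Lipschitz homeomorphisms}, arXiv:2409.06170.

\bibitem{Assouad} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{BP} M. Badger and K. Palmer, \emph{Space-filling surfaces: sharp H\"older continuous parameterizations from squares to cubes}, arXiv:2608.21246.

\bibitem{DT} G. David and T. Toro, \emph{Reifenberg flat metric spaces, snowballs, and embeddings}, Math. Ann. \textbf{315} (1999), 641--710.

\bibitem{FL} B. Franchi and E. Lanconelli, \emph{H\"older regularity theorem for a class of linear nonuniformly elliptic operators with measurable coefficients}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{10} (1983), 523--541.

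\bibitem{Guth} L. Guth, \emph{Area-expanding embeddings of rectangles}, arXiv:0710.0403.

\bibitem{Hirsch} M. W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{Kuiper} N. H. Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. \textbf{17} (1955), 545--556, 683--689.

\bibitem{Meyerson} W. Meyerson, \emph{The Grushin plane and quasiconformal Jacobians}, arXiv:1112.0078.

\bibitem{NR} A. Naor and K. Ren, \emph{A threshold phenomenon for embeddings of Euclidean snowflakes and impossibility of dimension reduction}, arXiv:2609.01079.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{Rom} M. Romney, \emph{Conformal Grushin spaces}, Conform. Geom. Dyn. \textbf{20} (2016), 97--115.

\bibitem{RV} M. Romney and V. Vellis, \emph{Bi-Lipschitz embedding of the generalized Grushin plane into Euclidean spaces}, arXiv:1503.06588.

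\bibitem{Seo} J. Seo, \emph{A characterization of bi-Lipschitz embeddable metric spaces in terms of local bi-Lipschitz embeddability}, Math. Res. Lett. \textbf{18} (2011), 1179--1202.

\bibitem{Shch} E. V. Shchepin, \emph{On surfaces, that fill the space}, arXiv:2610.36766.

\bibitem{Sullivan} D. Sullivan, \emph{Hyperbolic geometry and homeomorphisms}, in: Geometric topology (Athens, Ga., 1977), Academic Press, 1979, 543--555.

\bibitem{TV} P. Tukia and J. V\"ais\"al\"a, \emph{Lipschitz and quasiconformal approximation and extension}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{6} (1981), 303--342.

\bibitem{Tyson} J. T. Tyson, \emph{Sets of minimal Hausdorff dimension for quasiconformal maps}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3361--3367.

\bibitem{Vais} J. V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Mathematics 229, Springer, 1971.

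\bibitem{Wu} J.-M. Wu, \emph{Bilipschitz embedding of Grushin plane in $\R^3$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 633--644.

\bibitem{Wu2} J.-M. Wu, \emph{Geometry of Grushin spaces}, Illinois J. Math. \textbf{59} (2015), 21--41.

\end{thebibliography}
\end{document}
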